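# A short elementary proof of the Bednorz–Martynek contraction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bednorz and Martynek proved that a map which contracts the "Gaussian parts" of increments increases the expected supremum of a Bernoulli process by at most a constant factor. We give a self-contained proof whose main tools are two telescoping sums and Jensen's inequality. It starts from the Cauchy-noise estimator of Liu and Zadik. The new observation is that the logarithmic error of this estimator at one scale directly bounds the information revealed at the next scale. The resulting constant has the optimal order, and the same argument gives the Bednorz–Latała decomposition for finite sets. We also show that a strengthening conjectured by Bednorz and Martynek is false.

## 1. Introduction

Let $\varepsilon_1,\varepsilon_2,\dots$ be independent uniform random signs. For nonempty $T\subset\ell^2$, $u\in\ell^2$ and $q\ge0$, put

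$$
b(T)=\sup_{F\subset T\text{ finite}}\mathbb E\max_{t\in F}\sum_i t_i\varepsilon_i,
\qquad
\tau_q(u)=\inf_{|J|\le q}\sum_{i\notin J}u_i^2 .
$$

**Theorem 1.** *Let $T\subset\ell^2$, $\varphi:T\to\ell^2$ and $C\ge1$. Suppose that*

$$
\tau_{Cp}\big(\varphi(s)-\varphi(t)\big)\le C^2\,\tau_p(s-t)\qquad\text{for all } s,t\in T,\quad p=0,1,2,\dots \tag{1}
$$

*Then $b(\varphi(T))\le 635\,C^{3/2}\,b(T)$.*

This is the main theorem of Bednorz and Martynek [3] (Theorem 3 in the arXiv version). There $C$ is treated as an absolute constant, and the constant in the conclusion is unspecified. Up to that constant, the theorem extends Talagrand's principle for coordinatewise contractions [9].

### Previous proofs

The proof in [3] takes the partitions built by Bednorz and Latała [2] in their solution of the Bernoulli conjecture and transports them by $\varphi$. Bednorz, Martynek and Meller [4] recently shortened the construction of these partitions. Their proof still uses Sudakov minoration, concentration, a coordinate-removal principle and the partition criterion of [2].

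The Bednorz–Latała theorem decomposes $T$ into an $\ell^1$ part and a Gaussian part. A short proof of it by an internal model at OpenAI is reported in [6, 7]. I have not seen that manuscript. According to [6], a main ingredient is the convex-order subgaussian comparison theorem, which strengthens the comparison form of the majorizing measure theorem. The decomposition itself does not directly give Theorem 1, because $\varphi$ is not defined on the two parts.

The simplest earlier route to Theorem 1 that I know goes through Liu and Zadik [7]. They show that $b(T)$ is equivalent to a rate–distortion integral for truncated quadratic distances. Theorem 1 follows from this and inequality (2) below. The part of their argument needed for this has three stages.

1. They construct an estimator of a point of $T$ observed in Cauchy noise. Its error, integrated over the noise level, is $O(b(T))$.
2. They prove an information–estimation inequality for the Cauchy channel. Combined with posterior replicas, it bounds the rate–distortion integral by the integrated Bayes risk.
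3. They convert the rate–distortion bound into a multiscale $\ell^1$-plus-Gaussian decomposition, which bounds the Bernoulli supremum.

### What is new

We keep the idea of stage 1, and Lemma 2 below is essentially due to Liu and Zadik [7, Section 3]. We prove it in full, in a discrete form that needs no differentiation or measurable selection.

The main simplification is that **stage 2 is unnecessary**. Liu and Zadik obtain a logarithmic error bound and immediately weaken it to a truncated quadratic one. We keep the logarithm and use the estimate at one scale to predict the observation at the next. The one-line computation (5) then does the work of the information–estimation inequality. The estimates themselves form a chain, so stage 3 reduces to a single telescoping sum.

The proof uses no posterior distributions, rate–distortion functions or partitions, and it quotes no theorem about Gaussian or Bernoulli suprema.

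Some standard devices deserve credit. Telescoping penalized minima is the interpolation trick of van Handel [10]. Bounding selection bias by relative entropy, and chaining such bounds, appear in [8] and [1]. The link between information and cumulative prediction loss is classical; see [5]. Truncating increments at the current scale is common to [2, 4, 7].

Section 2 is the entire proof. Section 3 contains three short complements.

## 2. Proof of Theorem 1

Logarithms are natural. Ties in maxima and minima over a finite set are broken by a fixed ordering of that set.

### 2.1. Restating the hypothesis

We may assume that $T\subset\mathbb R^n$ is finite and $\varphi(T)\subset\mathbb R^m$. Indeed, by the definition of $b$ it suffices to treat finite $T$. Let $\Pi_n$ be the projection on the first $n$ coordinates. Then $b(\Pi_nS)\to b(S)$ for finite $S$, and $\tau_p(\Pi_nu)\to\tau_p(u)$. Replacing $\varphi$ by $\Pi_m\varphi$ preserves (1), so we may assume $\varphi(T)\subset\mathbb R^m$. Now only finitely many triples $(s,t,p)$ give a nonzero left side in (1). Hence, for $C'>C$ and all large $n$, the map $\Pi_nt\mapsto\varphi(t)$ is well defined and satisfies (1) with $C'$. Apply the finite-dimensional case, and let $n\to\infty$ and $C'\downarrow C$.

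For a vector $u$, let $[u]$ be obtained by clipping each coordinate to $[-1,1]$. Put

$$
N(u)=\|[u]\|_2,\qquad L(u)=\sum_i\log(1+u_i^2).
$$

Then $N(u+v)\le N(u)+N(v)$. Also $N(u)^2\le\frac32L(u)$, because $\log(1+s)\ge\min(s,1)\log2$ for $s\ge0$.

Set $\psi=\varphi/\sqrt C$. We use (1) only through the following consequence:

$$
N\Big(\frac{\psi(s)-\psi(t)}r\Big)^2\le C\,N\Big(\frac{s-t}r\Big)^2\qquad(s,t\in T,\ r>0). \tag{2}
$$

To see it, call the left and right arguments $v$ and $u$, and let $p=\#\{i:|u_i|>1\}$. Then

$$
N(v)^2\le Cp+\tau_{Cp}(v)\le Cp+C\tau_p(u)=C\,N(u)^2 .
$$

Fix $r_0>\max_{s,t\in T}\|\psi(s)-\psi(t)\|_\infty$ and put $r_k=2^{-k}r_0$.

### 2.2. Estimating a point of $T$ in Cauchy noise

Let $Z\in\mathbb R^n$ have independent coordinates with density $1/(\pi(1+z^2))$.

**Lemma 2.** *There is a bounded continuous map $a:\mathbb R^n\to\mathbb R^n$ such that, for every $x\in T$,*

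$$
\sum_{k\ge1}r_k\,\mathbb E\,L\Big(\frac{x-a(x+r_kZ)}{r_k}\Big)\le2\pi\,b(T).
$$

*Proof.* For $\sigma\in\{-1,1\}^n$ let $h(\sigma)=\max_{t\in T}\langle\sigma,t\rangle$. For $y\in\mathbb R^n$ let $\sigma(y)$ maximize $\langle\sigma,y\rangle-h(\sigma)$.

The maximum of this expression subject to $\sigma_i=\pm1$ has the form $\pm y_i+m_i^\pm(y)$, where $m_i^\pm$ is continuous and does not depend on $y_i$. Define $a_i=(m_i^--m_i^+)/2$. Then $|a_i|\le\max|h|$, the function $a_i$ does not depend on $y_i$, and

$$
\sigma_i(y)=\operatorname{sgn}(y_i-a_i(y))\qquad\text{whenever }y_i\ne a_i(y).
$$

Fix $x\in T$, and put

$$
\sigma^k=\sigma(x+r_kZ),\qquad D(\sigma)=\sum_i\big(|Z_i|-\sigma_iZ_i\big)\ge0 .
$$

For fixed $k$, the variable $c_i=(a_i(x+r_kZ)-x_i)/r_k$ is independent of $Z_i$, and $\sigma_i^k=\operatorname{sgn}(Z_i-c_i)$ almost surely. So the $i$th term of $D(\sigma^k)$ equals $2|Z_i|$ if $Z_i$ lies between $0$ and $c_i$, and vanishes otherwise. Since $\int_0^{|c|}\frac{2z}{1+z^2}\,dz=\log(1+c^2)$, we get

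$$
\mathbb E\,D(\sigma^k)=\frac1\pi\,\mathbb E\,L\Big(\frac{x-a(x+r_kZ)}{r_k}\Big). \tag{3}
$$

By its definition, $\sigma^k$ attains the minimum

$$
G_k=\min_\sigma\big\{h(\sigma)-\langle\sigma,x\rangle+r_kD(\sigma)\big\},
$$

and $G_k\ge0$ because $x\in T$. Using $\sigma^k$ as a competitor for $G_{k+1}$ gives $\frac12r_kD(\sigma^k)\le G_k-G_{k+1}$. Sum over $k$ and use $\operatorname{sgn}Z$ as a competitor for $G_1$:

$$
\frac12\sum_{k\ge1}r_kD(\sigma^k)\le G_1\le h(\operatorname{sgn}Z)-\langle\operatorname{sgn}Z,x\rangle .
$$

The right side has expectation $b(T)$. Now apply (3). ∎

### 2.3. Predictable observations reveal little

Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_m)$, and let $X$ be any $T$-valued function of $\varepsilon$. Let $Z^1,Z^2,\dots$ be independent copies of $Z$, independent of $\varepsilon$. Define observations, estimates and errors by

$$
Y_k=X+r_kZ^k,\quad A_k=a(Y_k)\quad(k\ge1),\qquad A_0=0,\qquad
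\ell_k=\mathbb E\,L\Big(\frac{X-A_k}{r_k}\Big).
$$

Apply Lemma 2 conditionally on $X$, and use $L(u)\le\|u\|_2^2$ for the term $k=0$. This gives

$$
\Lambda:=\sum_{k\ge0}r_k\ell_k\le2\pi\,b(T)+\frac1{r_0}\max_{t\in T}\|t\|_2^2 . \tag{4}
$$

**Lemma 3.** *If $W$ is a bounded Borel $\mathbb R^m$-valued function of $Y=(Y_1,\dots,Y_k)$, then*

$$
\mathbb E\langle\varepsilon,W\rangle\le\frac12\,\mathbb E\|W\|_2^2+2\sum_{j=0}^{k-1}\ell_j .
$$

*Proof.* Let $\rho_j$ be the density of $r_jZ$, and put

$$
P(y)=\prod_{j=1}^k\rho_j(y_j-X),\qquad
Q(y)=\rho_1(y_1)\prod_{j=2}^k\rho_j\big(y_j-a(y_{j-1})\big).
$$

Here $P$ is the conditional density of $Y$ given $\varepsilon$. The function $Q$ does not depend on $\varepsilon$, and it is a probability density: integrate out $y_k,\dots,y_1$ in that order. Since $\mathbb Ee^{\langle\varepsilon,w\rangle}=\prod_i\cosh w_i\le e^{\|w\|_2^2/2}$ for fixed $w$,

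$$
\mathbb E\Big[e^{\langle\varepsilon,W\rangle-\|W\|_2^2/2}\,\frac{Q(Y)}{P(Y)}\Big]
=\int\mathbb E\Big[e^{\langle\varepsilon,W(y)\rangle-\|W(y)\|_2^2/2}\Big]Q(y)\,dy\le1 .
$$

By Jensen's inequality,

$$
\mathbb E\langle\varepsilon,W\rangle-\frac12\mathbb E\|W\|_2^2
\le\mathbb E\log\frac{P(Y)}{Q(Y)}
=\sum_{j=1}^k\sum_{i=1}^n\mathbb E\log\frac{1+(Z_i^j+2u_i^j)^2}{1+(Z_i^j)^2},
$$

where $u^j=(X-A_{j-1})/r_{j-1}$. The vector $u^j$ is bounded, so all these logarithms are bounded. It is also independent of $Z^j$.

A standard Cauchy variable $\zeta$ has $\mathbb E\frac{\zeta}{1+\zeta^2}=0$ and $\mathbb E\frac1{1+\zeta^2}=\frac12$. So for fixed $u\in\mathbb R$, Jensen's inequality gives

$$
\mathbb E\log\frac{1+(\zeta+2u)^2}{1+\zeta^2}
\le\log\mathbb E\frac{1+(\zeta+2u)^2}{1+\zeta^2}
=\log(1+2u^2)\le2\log(1+u^2). \tag{5}
$$

Hence the $j$th inner sum is at most $2\,\mathbb EL(u^j)=2\ell_{j-1}$. ∎

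### 2.4. Telescoping

For $k\ge0$, let $X_k$ be the point $t\in T$ minimizing $N((t-A_k)/r_k)$. Note that $X_0$ is deterministic. Put

$$
U_k=\frac{\psi(X)-\psi(X_k)}{r_k}.
$$

By the triangle inequality, $N((X-X_k)/r_k)\le2N((X-A_k)/r_k)$. Together with (2) and $N^2\le\frac32L$, this gives

$$
\mathbb E\,N(U_k)^2\le6C\ell_k. \tag{6}
$$

For $k\ge1$, let $W_k$ be the vector

$$
2U_{k-1}-U_k=\frac{\psi(X_k)-\psi(X_{k-1})}{r_k}
$$

with each coordinate clipped to $[-3,3]$. It is a function of $Y_1,\dots,Y_k$ alone, so Lemma 3 applies to it. Define the remainder $R_k=2[U_{k-1}]-[U_k]-W_k$. The choice of $r_0$ gives $[U_0]=U_0$, and therefore

$$
\psi(X)-\psi(X_0)=\sum_{k\ge1}\big(r_{k-1}[U_{k-1}]-r_k[U_k]\big)=\sum_{k\ge1}r_k(W_k+R_k). \tag{7}
$$

The coordinates of $W_k$ and $R_k$ are bounded by $3$ and $6$ respectively, so the series converges uniformly.

We claim that

$$
\|R_k\|_1+\tfrac12\|W_k\|_2^2\le11\big(N(U_{k-1})^2+N(U_k)^2\big).
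$$

This holds coordinate by coordinate. Let $u,v$ be corresponding coordinates of $U_{k-1},U_k$.

- If $|u|,|v|\le1$, nothing is clipped. The remainder is zero, and the left side receives $\frac12(2u-v)^2\le\frac52(u^2+v^2)$.
- Otherwise the right side receives at least $11$, and the left side at most $6+\frac92$.

The claim and (6) yield

$$
\sum_{k\ge1}r_k\,\mathbb E\Big(\|R_k\|_1+\tfrac12\|W_k\|_2^2\Big)\le66C\sum_{k\ge1}r_k(\ell_{k-1}+\ell_k)\le99C\Lambda. \tag{8}
$$

Finally, choose $X$ to maximize $\langle\varepsilon,\psi(t)\rangle$ over $t\in T$. By (7), Lemma 3, (8) and the identity $\sum_{k>j}r_k=r_j$,

$$
\begin{aligned}
b(\psi(T))&=\mathbb E\langle\varepsilon,\psi(X)-\psi(X_0)\rangle
\le\sum_{k\ge1}r_k\big(\mathbb E\|R_k\|_1+\mathbb E\langle\varepsilon,W_k\rangle\big)\\
&\le99C\Lambda+2\sum_{k\ge1}r_k\sum_{j<k}\ell_j=(99C+2)\Lambda .
\end{aligned}
$$

Insert (4) and let $r_0\to\infty$. We obtain

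$$
b(\varphi(T))=\sqrt C\,b(\psi(T))\le202\pi\,C^{3/2}\,b(T)\le635\,C^{3/2}\,b(T).
$$

This proves Theorem 1. ∎

## 3. Complements

### 3.1. The exponent 3/2 is optimal

Let $C=m$ be a positive integer. Let $T=\{e_\sigma\}$ be the standard basis of $\mathbb R^{2^m}$, indexed by $\sigma\in\{-1,1\}^m$, and put $\varphi(e_\sigma)=\frac12\sqrt m\,\sigma$.

For distinct points and $p=0$, the left side of (1) is at most $m^2$ and the right side is $2m^2$. For $p\ge1$ the left side vanishes. So (1) holds, while $b(T)\le1$ and $b(\varphi(T))=\frac12C^{3/2}$.

### 3.2. The Bednorz–Latała decomposition

The proof also gives the theorem of [2] for finite sets, in its Gaussian-width form.

**Corollary 4.** *Let $T\subset\mathbb R^n$ be finite, and let $\gamma$ be a standard Gaussian vector in $\mathbb R^n$. There is a map $g:T\to\mathbb R^n$ such that*

$$
\max_{t\in T}\|t-g(t)\|_1\le635\,b(T),\qquad
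\mathbb E\max_{t\in T}\langle\gamma,g(t)\rangle\le635\,b(T).
$$

*Proof.* We may assume $|T|\ge2$, so that $b(T)>0$. Take $\psi=\mathrm{id}$ and $C=1$. Choose $r_0$ so large that the right side $\Lambda_*$ of (4) satisfies $101\Lambda_*\le635\,b(T)$.

For $t\in T$, run the construction with $X\equiv t$ and set $g(t)=X_0+\mathbb E\sum_kr_kW_k$. By (7) and (8), $\|t-g(t)\|_1\le99\Lambda_*$.

Lemma 3 uses only the bound $\mathbb Ee^{\langle\varepsilon,w\rangle}\le e^{\|w\|_2^2/2}$, so we may also run the construction with $\gamma$ in place of $\varepsilon$. Let $X$ maximize $\langle\gamma,g(t)\rangle$. Each $W_k$ is the same function of the observations for every choice of $X$, so $g(X)=X_0+\mathbb E[\sum_kr_kW_k\mid\gamma]$. Lemma 3 and (8) give

$$
\mathbb E\langle\gamma,g(X)\rangle=\sum_{k\ge1}r_k\,\mathbb E\langle\gamma,W_k\rangle\le101\Lambda_*. \qquad\blacksquare
$$

### 3.3. Comparison of moments is not enough

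Write $B_t=\sum_it_i\varepsilon_i$. Bednorz and Martynek conjectured that (1) can be replaced by domination of all moments of increments [3, Conjecture 2 in the arXiv version]. The following example, which to my knowledge is new, disproves this.

**Proposition 5.** *For every integer $M\ge1$ there are a finite set $T\subset\ell^2$ and a map $\varphi:T\to\ell^2$ such that $b(T)\le8$, $b(\varphi(T))=M$, and*

$$
\|B_{\varphi(s)}-B_{\varphi(t)}\|_{L^p}\le\|B_s-B_t\|_{L^p}\qquad(s,t\in T,\ p\ge1).
$$

*Proof.* Let $n_1=1$ and $n_j=2\cdot4^j(n_1+\dots+n_{j-1})$ for $j\ge2$. For $\omega=(\omega_1,\dots,\omega_M)\in\prod_{j\le M}\{-1,1\}^{n_j}$, define two Bernoulli processes

$$
F_\omega=\sum_{j=1}^M\frac{\langle\omega_j,\varepsilon^{(j)}\rangle}{n_j},
\qquad
H_\omega=\eta_\omega+\sum_{j=2}^MS_{\omega_1,\dots,\omega_{j-1}} .
$$

Here $\varepsilon^{(j)}$ is a vector of $n_j$ signs, $\eta_\omega$ is a single sign, and $S_{\omega_1,\dots,\omega_{j-1}}$ is an average of $n_j$ signs. All these objects use disjoint families of independent signs.

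Clearly $\max_\omega F_\omega=M$. The expected maximum of $K$ averages of $n$ signs is at most $\sqrt{2\log(K)/n}$, by the usual exponential-moment bound. Hence

$$
\mathbb E\max_\omega H_\omega\le1+\sum_{j\ge2}2^{-j}\le2 .
$$

Suppose that $\omega$ and $\omega'$ first differ in block $k$. Let $V$ be a sum of independent averages of $n_{k+1},\dots,n_M$ signs. In $F_\omega-F_{\omega'}$, block $k$ contributes at most $2$ in absolute value, and each block $j>k$ has coefficients in $\{0,\pm2/n_j\}$. Adding an independent centered variable cannot decrease an $L^p$ norm, so

$$
\|F_\omega-F_{\omega'}\|_{L^p}\le2+2\|V\|_{L^p}.
$$

On the other hand, $H_\omega-H_{\omega'}$ has $\eta_\omega$ and a copy of $V$ among its independent centered summands. Thus

$$
\|H_\omega-H_{\omega'}\|_{L^p}\ge\max\big(1,\|V\|_{L^p}\big).
$$

Let $T$ consist of the coefficient vectors of the variables $4H_\omega$. Let $\varphi$ send the vector of $4H_\omega$ to that of $F_\omega$. These have the stated properties. ∎

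This example does not address Oleszkiewicz's question discussed in [3], where moments are compared on a whole linear space.
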